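# A short proof of Sewell's box-dimension formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sewell expressed the upper box-counting dimension of a self-projective set with simplicial holes in terms of the volumes and inradii of the holes. His proof uses an exact formula for neighbourhood volumes, analytic continuation and Laplace inversion. We derive the theorem from one elementary two-sided inequality and a geometric series. The same proof gives equality for arbitrary convex holes; for convex polytopes Sewell obtained only an upper bound.

## 1. Introduction

We write $|A|$ for $d$-dimensional volume and $B(x,r)$ for the open Euclidean ball. The *inradius* $\operatorname{in}(H)$ of a bounded open set $H$ is the radius of the largest ball contained in $H$.

### The theorem

Fix $d\ge2$. Let $\ell(x)$ be the sum of the coordinates of $x\in\mathbb R^{d+1}$. Put $E=\{x:\ell(x)=1\}$, and let $\Delta\subset E$ be the simplex of points with non-negative coordinates. Openness, interiors and volume refer to $E$, which we identify isometrically with $\mathbb R^d$.

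Let $N_1,\dots,N_m$ be $(d+1)\times(d+1)$ matrices with non-negative entries and determinant $\pm1$. Define
$$T_j:\Delta\to\Delta,\qquad T_jx=\frac{N_jx}{\ell(N_jx)}.$$
For a word $w=j_1\cdots j_n$ put $T_w=T_{j_1}\circ\cdots\circ T_{j_n}$, the empty word giving the identity. The *self-projective attractor* is the limit set
$$G=\bigcap_{n\ge0}\Delta_n,\qquad\text{where}\quad \Delta_n=\bigcup_{|w|=n}T_w\Delta,$$
as in [S, §3]. It is non-empty and compact, and $G=\bigcup_jT_jG$. We do not need to assume that it is the only set with these properties.

The *holes* are the connected components of $\Delta\setminus G$. The *main holes* are the connected components of $\Delta\setminus\Delta_1$.

**Theorem 1.** *Suppose that $T_1\Delta,\dots,T_m\Delta$ have disjoint interiors, that $|G|=0$, and that every main hole is convex and open in $E$. Let $H_1,H_2,\dots$ be the holes. Then*
$$\overline{\dim}_B\,G=d+\inf\Big\{t\ge-1:\ \sum_n|H_n|\,\operatorname{in}(H_n)^t<\infty\Big\}.\tag{1}$$

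Sewell's main theorem [S, Theorem 1.4] is the case in which the main holes are interiors of $d$-simplices.

The maps $T_j$ serve only to show that all the holes are open and convex. The formula itself is a fact about packings.

**Theorem 2.** *Let $d\ge1$, and let $K\subset\mathbb R^d$ be a compact convex set with non-empty interior. Let $(H_n)$ be a finite or countable family of pairwise disjoint, non-empty, convex open subsets of $\mathbb R^d$, all contained in $K$. If $G=K\setminus\bigcup_nH_n$ has volume zero, then (1) holds.*

### Previous work

For $d=1$, Theorem 2 is the classical description of upper box dimension by the lengths of the gaps; see Besicovitch–Taylor [BT] and Falconer [F, §3.2]. Higher-dimensional versions were obtained by Tricot [T] under regularity conditions on the holes, and by Falconer [F] for discs. Gaite [G] treated convex holes in dimensions two and three when their shapes do not degenerate and their sizes follow a power law. Holes of self-projective sets can be arbitrarily thin.

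The only earlier proof of Sewell's theorem that I know is the one in [S]. It has four steps:

1. It uses the geometry of the incentre to compute exactly the volume of the inner $\varepsilon$-neighbourhood of the boundary of a simplex.
2. It computes the Mellin–Laplace transform of the neighbourhood volume of $G$ by a beta integral.
3. It continues this transform past $0$ by cancelling residues.
4. It applies Laplace inversion on a vertical line to the derivative of the neighbourhood volume, and integrates the resulting bound.

When the main holes are convex polytopes, Sewell obtains the inequality "$\le$" in (1) [S, Theorem 1.7].

More recently, De Leo [D] used cut-out arguments to reprove Sewell's application to the Rauzy gasket. He also bounded the upper box dimension of gaskets with convex holes in terms of a matrix norm exponent. Those upper and lower bounds do not coincide.

### What is new

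The proof below needs none of the four steps above. It replaces them with inequality (4), whose two halves give the two inequalities in (1). In particular, the lower bound comes from holes that lie entirely within $\varepsilon$ of $G$, so their shape is irrelevant. This upgrades Sewell's inequality for convex polytopes to an equality for all convex holes. We also prove the description of the holes that is stated without proof in [S, Lemma 3.1].

The ingredients are classical. Separating small holes from large ones is the usual approach to cut-out sets [F, G]. Shrinking a convex set towards the centre of an inscribed ball is a standard device [Sch, §3.1], also used in [S, §8].

Sections 2 and 3 contain the whole proof and rely on no result from these sources. Section 4 is a supplement on the Rauzy gasket.

## 2. Proof of Theorem 2

Put $v_n=|H_n|$, $r_n=\operatorname{in}(H_n)$ and $D=\operatorname{diam}K$. Define
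$$G_\varepsilon=\{x\in K:\operatorname{dist}(x,G)<\varepsilon\},\qquad Z(s)=\sum_nv_nr_n^{-s}.$$
As in [S], we use the Minkowski form of the upper box dimension:
$$\overline{\dim}_B\,G=d-\alpha,\qquad \alpha=\liminf_{\varepsilon\to0}\frac{\log|G_\varepsilon|}{\log\varepsilon}=\sup\{a\ge0:|G_\varepsilon|=O(\varepsilon^a)\}.$$
(Closed neighbourhoods give the same $\alpha$. This agrees with the covering definition because a fixed proportion of every small ball centred in $K$ lies in $K$.)

Since $Z(0)=|K|<\infty$, the infimum in (1) equals $-\beta$, where
$$\beta=\sup\{s\in[0,1]:Z(s)<\infty\}.$$
We must show that $\alpha=\beta$.

The holes are disjoint open subsets of $K$, so $G$ contains $\partial K$ and every $\partial H_n$. Hence, for $x\in H_n$,
$$x\notin G_\varepsilon\iff B(x,\varepsilon)\subset H_n.\tag{2}$$

**Small holes.** If $r_n<\varepsilon$, then $H_n\subset G_\varepsilon$ by (2).

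**Large holes.** If $r_n\ge\varepsilon$, choose a ball $B(c,r_n)\subset H_n$. Put $\lambda=\varepsilon/r_n$ and $H'=(1-\lambda)H_n+\lambda c$. By convexity,
$$H'+B(0,\varepsilon)=(1-\lambda)H_n+\lambda B(c,r_n)\subset H_n .$$
So $H'\subset H_n\setminus G_\varepsilon$ by (2), and
$$|H_n\cap G_\varepsilon|\le v_n-(1-\lambda)^dv_n\le d\lambda v_n.$$

**The inequality.** In both cases, for $0\le s\le1$,
$$|H_n\cap G_\varepsilon|\le d\,v_n\min(1,\varepsilon/r_n)\le d\,v_n(\varepsilon/r_n)^s.\tag{3}$$
Sum (3) over $n$ and use $|G|=0$. Since $G_\varepsilon$ also contains every small hole, we obtain
$$\boxed{\ \sum_{n:\ r_n<\varepsilon}v_n\ \le\ |G_\varepsilon|\ \le\ d\,Z(s)\,\varepsilon^s\qquad(\varepsilon>0,\ \ 0\le s\le1).\ }\tag{4}$$

**Proof that $\alpha\ge\beta$.** If $s\in[0,1]$ and $Z(s)<\infty$, the right half of (4) gives $\alpha\ge s$.

**Proof that $\alpha\le\beta$.** First, $\alpha\le1$. Indeed, every chord of $K$ in a fixed direction has length at most $D$ and has its endpoints in $G$. For $\varepsilon\le D$, at least a fraction $\varepsilon/D$ of the chord therefore lies in $G_\varepsilon$. By Fubini's theorem, $|G_\varepsilon|\ge|K|\varepsilon/D$.

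If $\alpha=0$ there is nothing to prove. Otherwise let $0<s<a<\alpha$, so that $|G_\varepsilon|\le C\varepsilon^a$ for some $C$ and all $\varepsilon\le D$. Put $\varepsilon_k=2^{-k}D$ for $k\ge0$. Each $r_n$ lies in exactly one interval $[\varepsilon_k/2,\varepsilon_k)$. Grouping the holes accordingly and using the left half of (4) gives
$$Z(s)\le\sum_{k\ge0}(2/\varepsilon_k)^s\,|G_{\varepsilon_k}|\le2^sC\sum_{k\ge0}\varepsilon_k^{\,a-s}<\infty .$$
As $s<\alpha\le1$, this shows $\beta\ge s$. Let $s\uparrow\alpha$. $\qquad\blacksquare$

## 3. Proof of Theorem 1

Theorem 1 follows from Theorem 2, applied with $K=\Delta$, and the next lemma.

**Lemma 3.** *Under the hypotheses of Theorem 1, the holes are exactly the sets $T_wH$, where $w$ is a word and $H$ is a main hole. These sets are open, convex and pairwise disjoint.*

*Proof.* The formula defining $T_j$ gives a homeomorphism between the open sets $\{x\in E:\ell(N_jx)>0\}\supset\Delta$ and $\{y\in E:\ell(N_j^{-1}y)>0\}$. Thus $T_j$ is injective and preserves openness. It also preserves convexity: if $C\subset\Delta$ is convex, then $T_jC$ is the intersection of $E$ with the convex cone $N_j(\mathbb R_{>0}C)$.

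Let $O=\operatorname{int}\Delta$. The sets $T_jO$ are open subsets of $O$, and they are disjoint by hypothesis. For $k\ne j$, the open set $T_jO$ therefore misses the closure of $T_kO$, which is $T_k\Delta$. So
$$x\in O,\quad y\in\Delta,\quad T_jx=T_ky\quad\Longrightarrow\quad j=k\ \text{ and }\ x=y.\tag{5}$$

Put $A_n=\Delta\setminus\Delta_n$. Let $U=A_1$ be the union of the main holes. These are open in $E$, so $U\subset O$. We claim that if $A_n\subset O$, then
$$A_{n+1}=U\sqcup T_1A_n\sqcup\dots\sqcup T_mA_n.\tag{6}$$

To see this, recall that $\Delta_{n+1}=\bigcup_kT_k\Delta_n$. A point of $A_{n+1}\setminus U$ has the form $T_jx$, and necessarily $x\in A_n$. Conversely, $U\subset A_{n+1}$, and by (5) a point $T_jx$ with $x\in A_n$ lies in no $T_k\Delta_n$. The union in (6) is disjoint by (5) and the definition of $U$. This proves the claim.

The right side of (6) again lies in $O$. Starting from $A_0=\varnothing$, induction gives $A_n=\bigsqcup_{|w|<n}T_wU$. Hence
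$$\Delta\setminus G=\bigcup_nA_n=\bigsqcup_w\ \bigsqcup_{H\text{ main hole}}T_wH.$$
This is a partition into non-empty open convex sets, so its members are the connected components. $\qquad\blacksquare$

**Remark.** Convexity cannot simply be dropped from Theorem 2. Let $G$ be the boundary of a square together with a von Koch snowflake curve inside it. There are only two holes, so the right side of (1) is $1$, whereas $\overline{\dim}_B\,G=\log4/\log3$.

## 4. Supplement: the Rauzy gasket

For completeness we give a short deduction of Sewell's principal application [S, Theorem 1.9]; see also [D]. We follow his comparison of two series, with a one-line induction in place of his three-case matrix computation.

Take $d=2$ and $m=3$. Let $N_j$ be the identity matrix with its $j$th row replaced by $(1,1,1)$. The attractor is the Rauzy gasket $\mathcal R$.

Here $T_j\Delta=\{x\in\Delta:x_j\ge\frac12\}$. The only main hole $H$ is the open triangle whose vertices $p_1,p_2,p_3$ are the midpoints of the sides of $\Delta$. The gasket has area zero, by Meester–Nowicki [MN] and Yoccoz [L, Lemme V.9]. So Theorem 1 applies.

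Let $\sigma_1\ge\sigma_2\ge\sigma_3$ be the singular values of $N_w=N_{j_1}\cdots N_{j_n}$, and put
$$\varphi_s(w)=\frac{\sigma_2}{\sigma_1}\Big(\frac{\sigma_3}{\sigma_1}\Big)^{s-1}.$$
Like Sewell, we use the following theorem of Jiao–Li–Pan–Xu [JLPX], proved independently by Jurga [J, Theorem 1.1]:
$$\dim_H\mathcal R=\inf\Big\{s\ge0:\sum_w\varphi_s(w)<\infty\Big\}.\tag{7}$$

**Corollary 4 (Sewell).** *The box dimension of $\mathcal R$ exists and equals $\dim_H\mathcal R$.*

*Proof.* All implied constants are absolute.

The column sums $(q_1,q_2,q_3)$ of $N_w$ satisfy the three triangle inequalities. Indeed, they are $(1,1,1)$ for the empty word. Right multiplication by $N_1$ replaces them by $(q_1,q_1+q_2,q_1+q_3)$, which preserves the inequalities, and $N_2,N_3$ are symmetric.

Each $\ell(N_wp_k)$ is the average of two of the $q_i$, so it lies between $\frac12\max q_i$ and $\max q_i$. Since $\max q_i$ is the $\ell^1$ operator norm of $N_w$, we have $\ell(N_wp_k)\asymp\sigma_1$.

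The triangle $T_wH$ has vertices $u_k=N_wp_k/\ell(N_wp_k)$. Let $A$ be its area and $P$ its perimeter. The plane $E$ is at distance $1/\sqrt3$ from the origin, so
$$A=\tfrac{\sqrt3}{2}\,|\det(u_1,u_2,u_3)|\asymp\sigma_1^{-3},\qquad P\le\sqrt3\sum_{k<l}\|u_k\times u_l\|\lesssim\frac{\sigma_2}{\sigma_1}.$$
Here we used $\det N_w=1$ and $\|N_wx\times N_wy\|\le\sigma_1\sigma_2\|x\times y\|$.

The inradius of the triangle is $2A/P$. Also $\sigma_1^{-3}=(\sigma_2/\sigma_1)(\sigma_3/\sigma_1)$, because $\sigma_1\sigma_2\sigma_3=1$. For $1\le s\le2$ we therefore get
$$|T_wH|\,\operatorname{in}(T_wH)^{s-2}=A^{s-1}(P/2)^{2-s}\lesssim\varphi_s(w).$$

Since $\partial\Delta\subset\mathcal R$, we have $\dim_H\mathcal R\ge1$. If $\dim_H\mathcal R<s\le2$, then $\sum_w\varphi_s(w)<\infty$ by (7). Lemma 3 and Theorem 1, with $t=s-2$, then give $\overline{\dim}_B\,\mathcal R\le s$. Together with the trivial bound $\overline{\dim}_B\,\mathcal R\le2$, this shows that
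$$\overline{\dim}_B\,\mathcal R\le\dim_H\mathcal R.$$
Hausdorff dimension never exceeds lower box dimension, so all three dimensions agree. $\qquad\blacksquare$
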